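\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}

\title{On Gromov's small cancellation theorem\\ for labelled graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gromov's $1/6$ small cancellation theorem for labelled graphs is proved by
building the Cayley graph one sphere at a time. Neither van Kampen's lemma
nor classical small cancellation theory is used.
\end{abstract}

The purpose of this note is to prove, briefly and from scratch, the
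graphical small cancellation theorem of M.~Gromov~\cite{Gro}, as formulated
by Y.~Ollivier~\cite{Oll}.

A finite graph with letters on its edges defines a group, whose relations
are the words spelled by the closed paths. Suppose that every word which
can be read at two places in the graph is shorter than one sixth of the
girth. The theorem says that the group is then hyperbolic and of dimension
at most $2$, and that its Cayley graph contains an isometric copy of each
component of the given graph.

The combinatorial proofs in the literature \cite{Oll,Gru,GS,OP} share one
plan. The faces of a van Kampen diagram are merged whenever they fit
together in the graph. The merged faces may have holes or unreduced
boundaries, and these defects have to be excluded or repaired. The
conclusions are then drawn from classical results on planar diagrams:
Greendlinger's lemma, Lyndon's curvature formulas, or Strebel's
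classification of bigons.

Here both the surgery and the classical results are replaced by two lemmas
on paths and an induction on the distance to the origin. The constant $1/6$
is kept, and so are the constants in the conclusions. We also point out
that the asphericity statement of~\cite{Oll} needs a correction.

\section{Statement and discussion}

Fix a finite set $S$ of \emph{letters}, grouped in pairs $s\neq s^{-1}$. In
a \emph{labelled graph} every oriented edge carries a letter, and reversing
the edge inverts the letter. The graph is \emph{reduced} if the edges
leaving any one vertex carry distinct letters. A path is \emph{reduced} if
it does not backtrack. A \emph{piece} is a word read on two distinct
reduced paths.

Choose a spanning tree in each component of the graph and, for each edge
outside these trees, a closed path which runs once through this edge and
otherwise stays in the tree. Such a collection is a \emph{standard family
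of cycles}.

A \emph{spherical diagram} over a presentation is a cell decomposition of
the sphere, with labelled $1$-skeleton, in which each face spells a relator
when read from a marked corner in a marked direction. Two faces form a
\emph{cancelling pair} if they spell the same relator and share an edge
which has the same position in both. Given a path of two distinct edges
with label $ss^{-1}$, a \emph{diamond move}~\cite{CH} slits the sphere
along the path, then glues the two left sides to each other and the two
right sides to each other. The faces are unchanged. The sphere may fall
into two spheres, and we allow this.

\begin{thm}[Gromov, Ollivier]\label{thm:main}
Let $\Gamma$ be a finite reduced labelled graph of girth $g<\infty$, and
let $\Lambda\geq0$ be the maximal length of a piece. Let $G$ be the group
generated by $S$ whose relators are the words read on the closed paths of
$\Gamma$. If $\Lambda<g/6$, the following hold.
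\begin{enumerate}
\item $G$ is hyperbolic and torsion-free.
\item The presentation of $G$ given by any standard family of cycles is
aspherical: its Cayley $2$-complex is contractible, and every spherical
diagram has a cancelling pair after some diamond moves. In particular $G$
has cohomological dimension at most $2$.
\item $\chi(G)=1-\abs{S}/2+b_1(\Gamma)$. If $b_1(\Gamma)>\abs{S}/2$, then
$G$ is infinite and not quasi-isometric to $\Z$.
\item The least length of a non-empty reduced word trivial in $G$ is $g$.
\item Every non-empty reduced word trivial in $G$ has a subword $u$, read
along an embedded cycle $c$ of $\Gamma$, with
$\abs{c}\geq\abs{u}\geq\abs{c}-3\Lambda\geq(1-3\Lambda/g)\abs{c}$.
\item Every label-preserving map from a component of $\Gamma$ to the Cayley
graph of $G$ is an isometric embedding.
\end{enumerate}
\end{thm}

In~\cite{Oll} every edge of $\Gamma$ is assumed to lie on an immersed
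cycle. As in~\cite{GS}, this will not be needed.

\begin{rem}\label{rem:asph}
With the definition of asphericity printed in~\cite{Oll}, assertion~2 would
promise a cancelling pair \emph{before} any diamond move. In that form it
is false: Remark~\ref{rem:example} gives a counterexample with twelve
faces. The argument of~\cite{Oll} itself performs diamond moves, and we
have put them into the statement. All the consequences drawn there from
asphericity are retained.
\end{rem}

Several ingredients are borrowed. Fibre products of labelled graphs come
from Stallings~\cite{Sta}. Building a universal cover ball by ball, while
propagating a property of the distance to the origin, is a known method for
systolic and weakly modular complexes \cite{JS,Osa,CCHO}. The property
propagated here was suggested by the shape of Strebel's bigons~\cite{Str},
which Gruber and Sisto use to prove assertion~6. An analogue of
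Lemma~\ref{lem:exits} for the cone-off of a tree appears in~\cite{LL}.
Ordering the relators outwards from a base point, as we do for assertion~2,
is in the spirit of~\cite{Are}.

Small cancellation without diagrams is not new either. Greendlinger's
original argument~\cite{Gre} works with words. Lamy and Lonjou~\cite{LL}
present the methods of Dahmani--Guirardel--Osin and of Cantat--Lamy for one
relator acting on a tree, with constants $1/7$ and $1/12$. The contribution
of this note is the induction hypothesis of Definition~\ref{def:tame} and
the proof built on it.

\section{Idea of proof}

Think of the distance to the origin in the Cayley graph as a height. A
point from which one can go down in two ways should be the top of a cycle
in some copy of $\Gamma$. Our induction hypothesis is, in essence, that all
descending paths from such a point stay in that copy for a length greater
than $2\Lambda$.

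Now take any copy $Y$ of $\Gamma$ and two points at which one can descend
out of $Y$. Join them in $Y$ by a path whose summits all belong, in the
above sense, to other copies. Each slope of this path is a piece, so the
copies attached to two consecutive summits both go on for more than
$\Lambda$ below the valley between them. They must then be the same copy.
So the whole path is a single piece, and the two points are at most
$\Lambda$ apart.

This in turn renews the hypothesis. When a new cycle of $Y$ closes up, two
descents from its top can leave $Y$ only at points at most $\Lambda$ apart.
As the girth exceeds $6\Lambda$, both descents are longer than $2\Lambda$.

Since we do not know in advance that the copies embed, we treat them as
components of a fibre product.

\section{Proof in detail}

Let $B$ be the bouquet of $\abs{S}/2$ labelled circles, so that reduced
labelled graphs are the graphs immersed in $B$. Add a vertex in the middle
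of each edge of $B$, of $\Gamma$ and of the Cayley graph. From now on edges
have length $1/2$, and the label of an oriented edge is its image in $B$. A
reduced path of $\Gamma$ arriving at a midpoint can go on in exactly one
way. So it is still true that two distinct reduced paths of $\Gamma$ with
the same label have length at most $\Lambda$.

Let $X$ be any connected graph immersed in the subdivided $B$, with a base
vertex $o$ over the centre of $B$. The \emph{height} of a vertex is
$h(v)=d(o,v)$. It is an integer exactly when $v$ lies over the centre, so
every oriented edge either ascends or descends. A \emph{fork} is a vertex
with at least two descending edges. The \emph{slopes} of a path are its
maximal ascending or descending subpaths.

The vertices of the fibre product $X\times_B\Gamma$ are the pairs $(v,x)$
with the same image in $B$, and likewise for edges. Its projections to $X$
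and $\Gamma$ are immersions. We call its components the \emph{sheets} of
$X$. The word \emph{lift} always refers to the projection to $X$, and a
lift of $v$ is given the height of $v$. A reduced path of $X$ with two
distinct lifts has length at most $\Lambda$.

\begin{defi}
A lift $y$ of a vertex $v$ is an \emph{exit} if $v=o$, or if some
descending edge at $v$ has no lift starting at $y$. The \emph{depth}
$\delta(y)$ is the least length of a descending path from $y$ to an exit.
We call $y$ \emph{deep} if $\delta(y)>\Lambda$.
\end{defi}

Clearly $\delta(y)\leq h(y)$. Two facts will be used throughout.
\begin{itemize}
\item[(A)] If $y$ lifts $v$, then each descending path from $v$ of length
$\ell\leq\delta(y)$ lifts to a path from $y$, ending at depth at least
$\delta(y)-\ell$.
\item[(B)] A vertex has at most one deep lift.
\end{itemize}
For (A), lift one edge at a time. For (B), a descending path of length
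$\Lambda+1/2$ would otherwise have two lifts.

\begin{defi}\label{def:tame}
The graph $X$ is \emph{tame} if each fork has a lift $y$, its \emph{crown},
such that $\delta(y)>2\Lambda$ and such that the lower neighbours of $y$
can be joined to each other by paths of the sheet lying strictly lower than
$y$.
\end{defi}

\begin{lem}\label{lem:exits}
If $X$ is tame, two distinct exits of one sheet are joined in this sheet by
a path of length at most $\Lambda$, and neither of them lies over $o$.
\end{lem}

\begin{proof}
At each crown in the sheet, delete all descending edges but one. By
tameness and induction on height, the ends of each deleted edge remain
connected. So the two exits are joined by a reduced path $p$ in what is
left.

Let $t$ be the top of a slope of $p$. Then $t$ lies over a fork and is not
its crown. Indeed, if $t$ is interior to $p$, two descending edges at $t$
have survived the deletion. If $t$ is an end of $p$, it is an exit: it has
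depth $0$, and its projection has one descending edge which lifts at $t$
and another which does not.

Project the slope to $X$ and lift it again, downwards from the crown. By
(A) we can continue to the end of the slope or for a length greater than
$2\Lambda$. As this lift differs from the first, the slope has length at
most $\Lambda$. Hence it lifts entirely, and by (A) all vertices of the new
lift are deep.

By (B), the new lifts of consecutive slopes fit together. They form a lift
of the projection of $p$ with only deep vertices. This lift is not $p$,
whose ends have depth $0$, so $\abs{p}\leq\Lambda$. Its ends do not lie
over $o$, which has no deep lift.
\end{proof}

\begin{cor}\label{cor:bottom}
Let $Y$ be a sheet of a tame graph and $m(Y)$ its least height. Let $Y^-$
be the subgraph spanned by the vertices of height at most $m(Y)+2\Lambda$.
Then $Y^-$ contains all vertices within distance $\Lambda$ of an exit of
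$Y$, but it contains no crown and no embedded cycle.
\end{cor}

\begin{proof}
A lowest vertex $e$ of $Y$ is an exit, so all exits have height at most
$m(Y)+\Lambda$. This gives the first claim. A vertex of $Y^-$ has depth at
most $2\Lambda$. So it is not a crown, and it lies within $3\Lambda<g/2$ of
$e$. A ball of that radius in $Y$ is a tree, since $Y$ immerses in
$\Gamma$.
\end{proof}

Call \emph{twins} two distinct vertices of one sheet with the same image in
$\Gamma$. Twins exist exactly when the label of some closed path of
$\Gamma$ is read on a non-closed path of $X$.

\begin{lem}\label{lem:twins}
Let $X$ be tame, and let $y,y'$ be twins with $h(y)\geq h(y')$. Then
$\delta(y)>2\Lambda$, and $y$ is joined to $y'$ by a path whose inner
vertices are strictly lower than $y$.
\end{lem}

\begin{proof}
Descend from $y$ and $y'$ to exits $e$ and $e'$, by paths of lengths
$\delta(y)$ and $\delta(y')$. Join $e$ to $e'$ by a path of length at most
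$\Lambda$. Comparing heights gives $\delta(y')\leq\delta(y)+\Lambda$. Once
reduced, the resulting path from $y$ to $y'$ projects to a non-trivial
reduced closed path of $\Gamma$. Therefore
\[
6\Lambda<g\leq\delta(y)+\Lambda+\delta(y')\leq2\delta(y)+2\Lambda,
\]
so $\delta(y)>2\Lambda$. Between $e$ and $e'$ the height is at most
$h(e)+\Lambda<h(y)$.
\end{proof}

\begin{prop}\label{prop:tame}
The Cayley graph of $G$, based at the identity, is tame.
\end{prop}

\begin{proof}
Call a vertex \emph{complete} if the immersion to $B$ is locally bijective
at it. We build based graphs
$\{o\}=X_0\subset X_{1/2}\subset X_1\subset\cdots$ immersed in $B$, with
$X_r$ the ball of radius $r$ in the later ones, such that:
\begin{quote}
$X_r$ is tame, has no twins and has a based label-preserving map to the
Cayley graph; its heights are at most $r$, and its vertices of height less
than $r$ are complete.
\end{quote}
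Depths and crowns depend only on what lies at the same height or lower, so
they are not affected when the graph grows.

Given $X_r$, form $X^+$ by attaching a pendant edge for each label missing
at each vertex. Call the free ends \emph{tips}; they have height $r+1/2$.
There is no new fork, so $X^+$ is tame. The fibre product gains only
pendant edges and isolated vertices, so two twins of $X^+$ cannot both lie
over $X_r$.

We claim that \emph{if $(v,x)$ and $(v',x)$ are twins of $X^+$, then $v$
and $v'$ are tips, and the edges leaving them have different labels.} One
of them, say $v$, is a tip. As $(v,x)$ is not isolated, the label $s$ of
the edge leaving $v$ also occurs at $x$. By parity, $v'$ is either a tip or
of height less than $r$, hence complete in $X_r$. So if the claim fails, an
edge labelled $s$ leads from $v'$ into $X_r$. Following $s$ from $(v,x)$
and from $(v',x)$, we reach two vertices which are distinct because $X^+$
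is immersed in $B$. These are twins over $X_r$, a contradiction.

By Lemma~\ref{lem:twins}, all twins of $X^+$ thus have depth greater than
$2\Lambda$. By (B), at most one lift of a given tip has a twin. Hence being
equal or having twin lifts is an equivalence relation on tips, and each
class $\{v_1,\dots,v_k\}$ with $k\geq2$ comes from mutual twins
$(v_1,x),\dots,(v_k,x)$. Define $X_{r+1/2}$ by collapsing each class to one
vertex. Heights do not change. By the claim, this graph is still immersed
in $B$. It maps to the Cayley graph, because equivalent tips are joined by
a path whose label is that of a closed path of $\Gamma$.

The new forks are the classes $v=\{v_1,\dots,v_k\}$ with $k\geq2$. The
depth of $(v,x)$ is the least depth of the $(v_i,x)$, and
Lemma~\ref{lem:twins}, applied in $X^+$, shows that $(v,x)$ is a crown. So
$X_{r+1/2}$ is tame. If it had twins, the same lemma would join them by a
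path with all inner vertices over $X_r$. This path would come from a path
between twins of $X^+$. But those have been identified, so there are no
twins. This completes the induction.

The union $X$ of the $X_r$ is tame and has no twins. All its vertices are
complete, so it covers the Cayley graph. In the absence of twins, every
path of $X$ labelled by a relator is closed. The same then holds for every
word trivial in $G$, so the covering is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Now let $X$ be the Cayley graph. Its sheets are the graphs $\{(f(x),x)\}$
of the label-preserving maps $f$ from a component of $\Gamma$ to $X$. Each
is a copy of that component.

\medskip\noindent\emph{Assertion 6.}
Let $x,x'$ be original vertices of the component. After a translation,
$f(x)=o$. By Lemma~\ref{lem:exits}, $(o,x)$ is the only exit of its sheet.
So any geodesic from $f(x')$ to $o$ lifts to a path from $(f(x'),x')$ to
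$(o,x)$. Thus $d(x,x')\leq d(f(x),f(x'))$, and the reverse inequality is
clear.

\medskip\noindent\emph{Assertion 5.}
The word labels a reduced closed path $p$ at $o$. The top of each slope of
$p$ is a fork. Call the slope \emph{good} if it lifts from the crown of
this fork with only deep vertices, and \emph{bad} otherwise. When we lift a
bad slope downwards from the crown, we reach a vertex which is not deep.

Since $o$ has no deep lift, the first slope, which ascends, and the last,
which descends, are bad. So some bad ascending slope is followed by a bad
descending one with only good slopes in between. By (B) their lifts fit
together. We obtain a lift $q$ of a subpath of $p$ which passes through a
crown and whose two ends have depth at most $\Lambda$. Descend from these
ends to exits and apply Lemma~\ref{lem:exits}. This joins the ends of $q$
by a path $\rho$ of length at most $3\Lambda$, which misses the crown by
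Corollary~\ref{cor:bottom}.

If $q$ visits a vertex twice, one of its subpaths is a whole embedded
cycle. Otherwise some subarc of $q$ through the crown meets $\rho$ only at
its two ends, and an arc contained in $\rho$ completes it to an embedded
cycle. In both cases a subpath of $p$ is read along an embedded cycle $c$
of $\Gamma$ and omits a length at most $3\Lambda$ of it. Nothing is lost in
passing to whole letters, since $p$ and $c$ continue in the same way
through a midpoint.

\medskip\noindent\emph{Assertion 4.}
A shortest cycle of $\Gamma$ gives a relation of length $g$. Conversely,
let $w$ be a non-empty reduced word trivial in $G$, with $u$ and $c$ as in
assertion~5. The arc of $c$ complementary to $u$ is shorter than $g/2$. It
is therefore geodesic in $\Gamma$, and by assertion~6 in $X$. The rest of
the cyclic word $w$ joins its ends, so
$\abs{w}-\abs{u}\geq\abs{c}-\abs{u}$ and $\abs{w}\geq g$.

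\medskip\noindent\emph{Assertion 2.}
Sheets embed in $X$ by assertion~6. Moreover:
\begin{itemize}
\item[(C)] Every finite non-empty set of sheets has a member $Y$ which, in
$X$, meets the other members only within the forest $Y^-$.
\end{itemize}
Indeed, take $m(Y)$ maximal. By Corollary~\ref{cor:bottom}, every vertex of
these sheets higher than $m(Y)+2\Lambda$ is deep, and (B) applies.

The $2$-cells of the Cayley complex correspond to the standard cycles of
the various sheets, and those of one sheet form a basis of its first
homology. So a non-zero $2$-chain amounts to non-zero $1$-cycles $z_Y$ in
finitely many sheets, and its boundary is the sum of their images in $X$.
For $Y$ as in (C), the cycle $z_Y$ uses an edge outside $Y^-$, which
nothing can cancel. Hence the Cayley complex has $H_2=0$. Being simply
connected and $2$-dimensional, it is contractible.

Next consider a spherical diagram, with its original edges. Its
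$1$-skeleton maps to $X$, and each face determines a standard cycle in some
sheet. Choose $Y$ among these sheets by (C). Colour black the faces
belonging to $Y$ and white the others. Call an edge \emph{mixed} if it has
a side of each colour, and orient it with black on the left. At each vertex
as many mixed edges enter as leave, so mixed edges, if there are any,
contain a directed cycle. This cycle maps to the forest $Y^-$, where it
must backtrack. The diamond move at that place glues black to black and
white to white. It respects the map to $X$ and removes two mixed edges.

Repeat until no mixed edge is left. Take a black face and its edge lying
outside the spanning tree. The face across this edge is black, so it runs
there through the same edge of $Y$. Only one standard cycle does so, and
only once. The two faces are thus a cancelling pair.

\medskip\noindent\emph{Assertions 1 and 3.}
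There are finitely many embedded cycles in $\Gamma$. By assertion~5, their
labels form a Dehn presentation of $G$: each non-empty reduced trivial word
contains more than half of a relator. A group with a finite Dehn
presentation is hyperbolic \cite[III.$\Gamma$.2.6]{BH}, and a group of
finite cohomological dimension is torsion-free \cite[VIII.2]{Bro}.

By assertion~2, $G$ has a classifying space with one vertex, $\abs{S}/2$
edges and $b_1(\Gamma)$ faces, which gives $\chi(G)$. If
$b_1(\Gamma)>\abs{S}/2$, then $\chi(G)\geq2$. But a finite torsion-free
group has $\chi=1$, and a group quasi-isometric to $\Z$ is virtually $\Z$
and has $\chi=0$.
\end{proof}

\section{Further remarks}

\begin{rem}\label{rem:example}
Here is the counterexample announced in Remark~\ref{rem:asph}. Take the
complete graph on the vertices $1,2,3,4$. Label the edges $1\to2$, $2\to3$,
$3\to4$ by letters $a,b,c$. Subdivide the edges $2\to4$, $4\to1$, $1\to3$
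and label them by words $P,Q,U$ of length $17$. Let $\Gamma$ be the
disjoint union of this graph and of a second one, with the same $a,b,c$ and
with words $P',Q',U'$ of length $17$. Each generator other than $a,b,c$ is
used only once. Then $\Lambda=3$ and $g=19$, and all the hypotheses
of~\cite{Oll} hold.

The path labelled $PQU$ is a spanning tree of the first component. It gives
the standard relators
\[
r_1=aPQ,\qquad r_2=b\,(PQU)^{-1},\qquad r_3=cQU.
\]
To a face $r_2$, attach $r_1$ along $PQ$ and $r_3$ along $U$. This is a
disc with boundary $abcQ$, whose side $Q$ belongs to $r_3$. To another face
$r_2$, attach $r_1$ along $P$ and $r_3$ along $QU$. This disc also has
boundary $abcQ$, but its side $Q$ belongs to $r_1$. Gluing the two discs
along $Q$ gives a disc with boundary $(abc)(abc)^{-1}$.

Do the same in the second component, and glue the two results along their
boundaries. We get a spherical diagram with twelve faces, in which faces
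sharing an edge always spell different relators. It has no cancelling pair.
\end{rem}

\begin{rem}
Finiteness of $\Gamma$ was used only for hyperbolicity and for assertion~3.
The uniform bound $\Lambda$ on pieces, on the other hand, is used
throughout. We make no claim about the variant in which each piece is
compared only with the cycles containing it, nor about the non-metric
conditions; for these see \cite{Gru,GS}.
\end{rem}

\end{document}
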